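# Magnetic Fields and Redshift Limits

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

**A neutral static sphere whose principal pressures add up to no more than its energy density has a surface redshift of at most z=2. In this paper it is shown, within Einstein-Maxwell theory, that a magnetic field can raise this limit but cannot remove it. Under the same condition on the matter, and mild energy conditions, every static axisymmetric star with a poloidal field has a surface point with z<4, whatever its shape and field strength. For perfect fluids with pressure up to the energy density the limit is z<10. On the other hand, there are regular, uncharged, current carrying rings, with arbitrarily small material stresses, whose whole surface has a redshift as close as desired to 2.467. For a pulsar with B~$10^{13}$ G the field changes the limit by less than $10^{-9}$.**

## INTRODUCTION

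The classical limits on surface redshifts concern spheres. Buchdahl[1] obtained z≤2 for fluids whose density decreases outward, and Bondi[2] obtained 0.62 under further conditions on stiffness and stability. Andréasson[3] allowed unequal non-negative pressures with sum at most $\Omega$ times the energy density, and proved the sharp limit $z\le2\Omega$. A net charge close to the mass removes the limit.[4] A magnetized star has no net charge and is not spherical, so none of these results applies to it.

Apsel[5] argued that a field of $10^{13}$ G can carry the redshift far past Bondi's value, and can even cut off the radiation. His argument rests on a postulated electromagnetic time dilation. It also equates the two usual forms of the magnetic energy density point by point, although only their integrals agree. Other proposals use nonlinear electrodynamics.[6] In ordinary general relativity, stars with poloidal fields have been computed numerically by Bocquet, et al.[7] and Cardall, et al.[8] The latter found no toroidal equilibria for their choice of current, their iterations running off toward ever thinner rings. Mixed fields have been computed by Uryū, et al.[9] The gravitational fields of prescribed current loops[10] and of toroidal shells[11] have also been studied. We know of no earlier redshift limit that holds at all field strengths, and of no earlier proof that a magnetic field can carry a whole surface past z=2.

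Both are given here, using only the Einstein-Maxwell equations. Let z be the least redshift on the surface of a static axisymmetric star with a poloidal field. In Sections 2 and 3 it is shown that z<4 for $\Omega=1$, and that z<10 for $\Omega=3$. In Section 4 rings are constructed that have any $\Omega>0$ and a surface redshift arbitrarily near

$$z_*=\cosh\eta_*-1=2.467\ldots,\qquad \eta_*=2\tanh\eta_*>0 .$$

Thus the best possible limit for $0<\Omega\le1$ lies between 2.467 and 4. Its exact value is not determined.

The conformal use of the positive mass theorem below goes back to Bunting and Masood-ul-Alam,[12] and the level surface estimates are in the manner of Carleman. The rings are modeled on the known field of a straight current.[13]

## 2. REDSHIFTS

Let $-N^2dt^2+g$ be a static metric on $\mathbb R\times\mathbb R^3$, symmetric about a regular axis and under $\phi\to-\phi$. Let $A\,d\phi$ be the electromagnetic potential, with $A=0$ on the axis. We use Gaussian units with $G=c=1$, and write $U=\ln N$ and $y^2=g_{\phi\phi}$. The field strength is $B=|\nabla A|/y$.

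The star is a compact set that contains all matter and all current. The metric and potential have Lipschitz first derivatives and are smooth outside the star. At infinity $N-1$, $g_{ij}-\delta_{ij}$ and the Cartesian components of $A\,d\phi$ are $O(1/|\mathbf x|)$, and each derivative gains one power. The mass $M$ is positive.

Let $\rho\ge0$ be the energy density of the matter and $p_1,p_2,p_3$ its principal stresses, with $p_3$ azimuthal. For a constant $\Omega\ge0$ we assume

$$\sigma\equiv4\pi(\rho+p_1+p_2+p_3)\ge0,\qquad \kappa\equiv4\pi(\rho+p_3-p_1-p_2)\ge0,\qquad p_1+p_2+p_3\le\Omega\rho. \tag{1}$$

Any material with $|p_i|\le\rho/3$ satisfies (1) with $\Omega=1$. Any perfect fluid with $0\le p\le\rho$ satisfies it with $\Omega=3$.

Put $\operatorname{Div}v=N^{-1}\operatorname{div}(Nv)$, and let $R$ be the scalar curvature of $g$. The field equations give

$$\operatorname{Div}\nabla U=\sigma+B^2,\qquad \operatorname{Div}\nabla\ln y=-\kappa-B^2,\qquad R=16\pi\rho+2B^2, \tag{2}$$

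and $\operatorname{Div}(y^{-2}\nabla A)=0$ outside the star. The flux of $\nabla N$ at infinity is $4\pi M$, where $M$ is also the ADM mass.[14] Thus, with $d\mu=N\,dV/4\pi M$,

$$\int B^2d\mu\equiv f,\qquad \int\sigma\,d\mu=1-f . \tag{3}$$

The number $f$ is twice the redshifted magnetic energy divided by $M$, and $0\le f\le1$.

An oscillator at rest has redshift $1/N-1$. Let $z$ be the least value of this quantity on the star. By (2) and the maximum principle it is attained on the outer surface. Take any $D$ with $0<D\le\ln(1+z)$, and for $0<\tau<D$ define

$$E(\tau)=\int_{N>e^{-\tau}}B^2d\mu . \tag{4}$$

The region of integration lies outside the star. We first show that $E$ cannot be small if $D$ is large.

The positive mass theorem[15] states that a complete asymptotically flat metric on $\mathbb R^3$ with integrable, non-negative scalar curvature has non-negative mass. It holds for metrics that are locally $W^{2,p}$ with $p>3$.[16] Let $u$ solve $\Delta u=Ru/8$ with $u\to1$. Then $0<u\le1$ and $u=1-m/(2|\mathbf x|)+o(1/|\mathbf x|)$. The metric $u^4g$ has zero scalar curvature and mass $M-m$. Therefore

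$$\int\left(|\nabla u|^2+\tfrac18Ru^2\right)dV=2\pi m\le2\pi M . \tag{5}$$

Now $|\nabla u|^2\ge\nabla u\cdot\nabla N-\frac14|\nabla N|^2$. Also, for $v=u$ or $v=N$,

$$\int\nabla v\cdot\nabla N\,dV=4\pi M\int(1-v)(\sigma+B^2)\,d\mu .$$

Substituting in (5) and using (3),

$$1\le\int\left[\sigma(4u-N)-\frac{8\pi\rho u^2}{N}+B^2\Big(4u-N-\frac{u^2}{N}\Big)\right]d\mu . \tag{6}$$

Since $8\pi\rho\ge2\sigma/(1+\Omega)$, the matter terms are at most $(1+2\Omega)N\sigma$. Since $u\le1$, the field term is at most $3\psi(N)B^2$, where $\psi=N$ for $N\le\frac12$ and $\psi=(4-N-1/N)/3$ for $N\ge\frac12$. This function satisfies $\psi\le N$ and $0\le N\psi'\le\min(N,\frac12)$. Consequently,

$$1\le\big[(1+2\Omega)(1-f)+3f\big]e^{-D}+3\int_0^Dk\,E\,d\tau,\qquad k(\tau)\equiv\min(e^{-\tau},\tfrac12). \tag{7}$$

We next show that Maxwell's equations keep $E$ small. Let us define

$$w=A/y,\qquad X=y^{-1}\nabla A,\qquad Y=y\,\nabla(A/y^2).$$

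Then $|X|=B$, $X+Y=2\nabla w$ and $X-Y=2w\nabla\ln y$. From (2),

$$\operatorname{Div}[w(X-Y)]=B^2-|Y|^2-2w^2(B^2+\kappa) \tag{8}$$

both inside and outside the star. Outside we also have $\operatorname{Div}(wX)=B^2$, and so $\operatorname{Div}(wY)=|Y|^2+2w^2B^2$. There is no flux at the axis, where $w=O(y)$ and $X,Y$ are bounded, and none at infinity. Integrating (8) over all space and using $\kappa\ge0$,

$$Z(\tau)\equiv\int_{N>e^{-\tau}}\left(|Y|^2+2w^2B^2\right)d\mu\le f . \tag{9}$$

For almost every $\tau$ the surface $N=e^{-\tau}$ is regular. Let $\oint$ denote integration over it with weight $N/4\pi M$, and let $n=-\nabla U/|\nabla U|$. The divergence theorem gives

$$E=\oint wX\cdot n,\qquad Z=\oint wY\cdot n,\qquad 1-E=\oint|\nabla U| .$$

Put

$$I=\oint w^2|\nabla U|=-\int_{N>e^{-\tau}}\left[w(X+Y)\cdot\nabla U+w^2B^2\right]d\mu,\qquad \Pi=\oint\frac{w^2B^2}{|\nabla U|}.$$

The volume integrand vanishes almost everywhere on the set $\nabla U=0$, because $B^2=\operatorname{Div}\nabla U$ does. Thus $I$ is absolutely continuous, with $I(0)=0$. The coarea formula and the Schwarz inequality now give, for almost every $\tau$,

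$$E'\ge\frac{E^2}{I},\qquad Z'\ge\frac{Z^2}{I}+2\Pi,\qquad I'=E+Z-\Pi,\qquad \Pi\ge\frac{E^2}{1-E}. \tag{10}$$

If $I=0$ then $E=Z=0$, and the quotients are read as zero. Since $E$ and $Z$ are non-decreasing, any singular parts of their derivatives only strengthen what follows.

Let $q=\max(E,Z)$ and $J=2\int_0^\tau q\,d\tau$. Then $J\ge I$, so $q'\ge q^2/J$, and $q^2/J$ is non-decreasing. But $q/\sqrt J$ is the derivative of $\sqrt J$. Thus $\sqrt J$ is convex, and $\sqrt J/\tau$ is also non-decreasing. The product $q/\tau$ is therefore non-decreasing, and since $q\le f$,

$$E(\tau),\ Z(\tau)\le f\tau/D . \tag{11}$$

Inserting this in (7), with $k\le e^{-\tau}$ and $D=\ln(1+z)$, we obtain

$$1+z\le(1+2\Omega)(1-f)+\frac{3fz}{\ln(1+z)} . \tag{12}$$

For $f=0$ this is $z\le2\Omega$. For any $f$ it gives $z\le\max(2\Omega,16)$.

## 3. THE UPPER LIMIT

The terms in $\Pi$, which were not used in (11), express the gravitational effect of the field on itself. They lead to a much lower limit.

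Suppose that $z\ge4$. Put $L=\ln5$ and $\tau=Lx$, and let primes now denote derivatives with respect to $x$, for $0<x<1$. Let

$$H=\alpha E+\beta Z-\ell I/L,\qquad \alpha=\frac{1-x}{3},\quad \beta=\frac{7-6x}{24},\quad \ell=\frac{(1-x)(3-x)}{5x}.$$

By (11), $I=O(x^2)$, so $H\to0$ as $x\to0$. By (9), the limit of $H$ at $x=1$ is at most $1/24$.

In (10) use $LE^2/I\ge2aE-a^2I/L$ and $LZ^2/I\ge2bZ-b^2I/L$, with

$$a=1+\frac{9}{10x},\qquad b=\frac{\ell-\beta'}{2\beta}.$$

The terms in $Z$ cancel, leaving

$$H'\ge\frac{8-13x}{15}\,E+(-\ell'-\alpha a^2-\beta b^2)\frac IL+(2L\beta+\ell)\,\Pi . \tag{13}$$

The coefficient of $I$ is positive, since

$$\begin{aligned}600x^2(7-6x)(-\ell'-\alpha a^2-\beta b^2)&=90-198x-485x^2+1952x^3-1344x^4\\&=15+(1-x)\left[3(8x-3)^2(7x+2)+(4x-3)^2+12\right].\end{aligned}$$

Since $L>1.6$, the coefficient of $\Pi$ is at least $\nu\equiv(9+2x-9x^2)/(15x)$. Thus

$$\int_0^1\left[\frac{8-13x}{15}\,E+\frac{\nu E^2}{1-E}\right]dx\le\frac1{24}. \tag{14}$$

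Let $\lambda(x)$ be the piecewise linear function through the points $(0,0)$, $(0.7,\,0.108)$, $(0.9,\,0.187)$ and $(1,\,0.275)$. Its integral is $0.0904$. We claim that

$$Lk-\frac{8-13x}{15}\le\lambda+2\sqrt{\nu\lambda}. \tag{15}$$

The left side is convex on either side of $x=\ln2/\ln5$. On each linear piece of $\lambda$, both $x\nu$ and $\lambda/x$ are positive and concave, so the right side is concave there. It is therefore enough to check five points:

| $x$ | 0 | $\ln2/\ln5$ | 0.7 | 0.9 | 1 |
|---|---|---|---|---|---|
| left side is below | 0.272 | 0.645 | 0.596 | 0.625 | 0.656 |
| right side is above | 0.608 | 0.646 | 0.604 | 0.627 | 0.657 |

Now $\nu E^2/(1-E)+\lambda(1-E)\ge2E\sqrt{\nu\lambda}$. Together with (15) this shows that $LkE$ exceeds the integrand of (14) by at most $\lambda$. Consequently,

$$\int_0^{\ln5}kE\,d\tau\le\frac1{24}+0.0904<0.1321 . \tag{16}$$

For $\Omega=1$, inequality (7) with $D=\ln5$ now reads $1<0.6+0.3963$, which is false.

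For $\Omega=3$, suppose that $z\ge10$ and take $D=\ln11$. By (11), the integral of $kE$ is at most $0.1994f$ over $(0,\ln5)$, and at most $0.0889f$ over $(\ln5,\ln11)$. On the first interval take $\frac56$ of the bound (16) and $\frac16$ of this one. Then (7) gives

$$1\le\frac{7-4f}{11}+3\left[\tfrac56(0.1321)+\tfrac16(0.1994f)+0.0889f\right]<0.97,$$

which is again false. Hence, for all shapes and all field strengths,

$$z<4\quad(\Omega\le1),\qquad\qquad z<10\quad(\Omega\le3). \tag{17}$$

## 4. RINGS

Let $0<\eta_1<\eta_0$ satisfy

$$2\tanh\eta_0-\eta_0=2\tanh\eta_1-\eta_1 . \tag{18}$$

The function $2\tanh\eta-\eta$ rises from zero to a single maximum and returns to zero at $\eta_*$. Thus $\cosh\eta_0/\cosh\eta_1$ can be given any value between 1 and $1+z_*$. For each sufficiently small $\epsilon>0$ we construct a solution of the kind described in Section 2. Its star is a solid torus, throughout which

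$$\frac1N=\frac{\cosh\eta_0}{\cosh\eta_1}+O(\epsilon),\qquad \rho>0,\qquad \frac{p_i}{\rho}=O(\epsilon). \tag{19}$$

In this section gradients are those of flat space, constants depend only on $\eta_0$ and $\eta_1$, and auxiliary symbols are defined anew.

Let $r,h,\phi$ be cylindrical coordinates, and put

$$\xi=r+ih,\qquad \zeta=s+i\theta=\ln\frac{\xi+1}{\xi-1}.$$

Then $s=0$ on the axis and at infinity, and $s\to\infty$ at the circle $\xi=1$. The quantity $|\nabla s|=2/|\xi^2-1|$ is of order $e^s$ near the circle and of order $|\mathbf x|^{-2}$ at infinity. The star will be $s\ge s_1\equiv(\eta_0-\eta_1)/\epsilon$. We first solve the source-free equations on the larger exterior region $s\le2s_1$.

Take the metric in Weyl's form

$$-e^{2U}dt^2+e^{-2U}\left(e^{2\gamma}|d\xi|^2+W^2d\phi^2\right). \tag{20}$$

The source-free equations require $W$ to be harmonic in the $\xi$ plane. The stress that resists the magnetic pinch acts as a source for $W$, so we take

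$$W=r-cs,\qquad \epsilon^2/2\le c\le2\epsilon^2 ,$$

with $c$ to be fixed later. The function $\omega=W/r$ is smooth across the axis, with $\omega=1+O(\epsilon)$ and $|\nabla\omega|=O(\epsilon^2)|\nabla s|$. With $\mathbf a=(A/r)\,\mathbf e_\phi$, the remaining equations are

$$\Delta U=-\nabla\ln\omega\cdot\nabla U+\frac{e^{2U}}{\omega^2}|\operatorname{curl}\mathbf a|^2,\qquad \Delta\mathbf a=\nabla(2U-\ln\omega)\times\operatorname{curl}\mathbf a, \tag{21}$$

$$2W_\xi\gamma_\xi=W_{\xi\xi}+2WU_\xi^2+2e^{2U}A_\xi^2/W\equiv\Psi, \tag{22}$$

$$\gamma_{rr}+\gamma_{hh}=e^{2U}|\nabla A|^2/W^2-|\nabla U|^2 . \tag{23}$$

Here $\Delta$ is the flat Laplacian of $\mathbb R^3$. Write (21) as $\Delta V=\mathcal N(V)$ for $V=(U,\mathbf a)$. All such pairs will be axisymmetric and even in $h$, with the vector part azimuthal.

The field of a straight current is described by

$$P(x)=\ln\frac{\cosh(\eta_0-x)}{\cosh\eta_0},\qquad Q(x)=\cosh\eta_0\left[\tanh\eta_0-\tanh(\eta_0-x)\right].$$

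These functions satisfy

$$P''=e^{2P}Q'^2=\operatorname{sech}^2(\eta_0-x),\qquad Q''=-2P'Q',\qquad P'^2+e^{2P}Q'^2=1 . \tag{24}$$

Let $u=\oint dl'/(2|\mathbf x-\mathbf x'|)$ and $\mathbf b=\oint d\mathbf l'/(2|\mathbf x-\mathbf x'|)$ be the scalar and vector potentials of the circle. Both are harmonic off the circle, with gradients $O(|\nabla s|)$. For large $s$, both $u$ and $|\mathbf b|$ equal $s+\text{const}+O(e^{-s/2})$, and the error estimate survives differentiation in $s$ and $\theta$. Put

$$V_0=\big(P(\epsilon u),\ Q(\epsilon u)\,\mathbf b/u\big).$$

By (24), the leading terms of (21) cancel, and

$$|\Delta V_0-\mathcal N(V_0)|\le C(\epsilon^3+\epsilon^2e^{-s/2})|\nabla s|^2 . \tag{25}$$

To correct $V_0$ we need a suitable inverse of $\Delta$. Let $j$ be a source supported in $s\le2s_1$, with $|j|\le j_n|\nabla s|^2$ in the layer $n\le s<n+1$. The Newtonian potential of the $n$th layer has gradient at most $Cj_n|\nabla s|$. For $n=0$ this holds because the source is $O(|\mathbf x|^{-4})$. For $n\ge1$ it holds because the source is $O(j_ne^{2n})$ and lies in a tube of radius $O(e^{-n})$.

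For $n\ge1$, subtract the potential obtained by moving each source element onto the circle, within its own meridian half plane. The subtracted potential is harmonic off the circle and obeys the same bound. The displacements are $O(e^{-n})$, and the second derivatives of a ring potential are $O(e^s|\nabla s|)$. Thus for $s<n$ the difference has gradient at most $Cj_ne^{s-n}|\nabla s|$. Summing over the layers gives a linear operator $G$, with $\Delta Gj=j$ off the circle, $Gj\to0$ at infinity, and

$$|\nabla Gj|\le C|\nabla s|\sum_nj_n\min(1,e^{s-n}). \tag{26}$$

For $C^1$ pairs $v$ on $s\le2s_1$ that vanish at infinity, define

$$\|v\|=\sup e^{-\lambda\epsilon s}|\nabla v|/|\nabla s| ,$$

where $1\le\lambda\le1/(2\epsilon)$. Integrating in from infinity gives $|v|\le Ce^{\lambda\epsilon s}\|v\|/(\lambda\epsilon)$. Consider the map

$$v\mapsto G\left[\mathcal N(V_0+v)-\Delta V_0\right],$$

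with the source cut off at $s=2s_1$. By (25) and (26), the image of $0$ has norm at most $C\epsilon^2$. If $v$ and $\tilde v$ are bounded by 1 and their gradients by $\epsilon|\nabla s|$, then

$$|\mathcal N(V_0+v)-\mathcal N(V_0+\tilde v)|\le C\epsilon\,e^{\lambda\epsilon s}|\nabla s|^2\,\|v-\tilde v\| .$$

By (26), the map then has Lipschitz constant $C/\lambda$, with $C$ independent of $\lambda$ and $\epsilon$. Fix $\lambda$ so that this is at most $\frac12$. Since $e^{\lambda\epsilon s}$ is now bounded, for small $\epsilon$ the map is a contraction of a ball of radius $O(\epsilon^2)$. Its fixed point depends continuously on $c$, and gives an exact solution $V=V_0+v$ of (21) with

$$|v|=O(\epsilon),\qquad |\nabla v|=O(\epsilon^2)|\nabla s| . \tag{27}$$

Interior elliptic estimates show that $V$ is smooth and has the required decay. Where $e^{-s}=O(\epsilon^2)$ and $s\le2s_1-1$, they also give

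$$U=P(\epsilon s)+O(\epsilon),\qquad U_s=\epsilon P'(\epsilon s)+O(\epsilon^2),\qquad A_s=\epsilon Q'(\epsilon s)+O(\epsilon^2), \tag{28}$$

with all other derivatives of $U$ and $A$ in $s$ and $\theta$ of order $\epsilon^2$.

We now determine $\gamma$ from (22). We have

$$2W_\xi=1-c\zeta_\xi=\frac{\xi^2-1+2c}{\xi^2-1},\qquad W_{\xi\xi}=-\tfrac12c\,\xi\,\zeta_\xi^2 .$$

Thus $W_\xi$ has a single, simple zero, at $\xi_c=\sqrt{1-2c}$, where $e^{-s}$ is of order $\epsilon^2$. By (24) and (28),

$$\Psi=\tfrac12\zeta_\xi^2\left[\epsilon^2-c+O(\epsilon^3)\right] \tag{29}$$

wherever (28) holds. At $\xi_c$ the bracket is real, by the symmetry in $h$. It changes sign as $c$ runs over its range, so we can fix $c$ to make $\Psi(\xi_c)=0$. Then $\Psi/(2W_\xi)$ is bounded near $\xi_c$.

Equations (21) imply

$$\partial_{\bar\xi}\left(\frac{\Psi}{2W_\xi}\right)=\frac{e^{2U}|A_\xi|^2}{W^2}-|U_\xi|^2 .$$

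The right side is smooth, so the singularity at $\xi_c$ is removable. It is also real, so (22) is locally integrable, and (23) follows. The period around the ring vanishes by the symmetry in $h$. Hence $\gamma$ exists, and it is smooth and even in $r$.

By (22), $\gamma-\ln|2W_\xi|$ is constant on the axis, and we take the constant to be zero. Then $e^\gamma=W_r$ there, which makes the axis regular. At infinity $\gamma=O(|\mathbf x|^{-2})$.

We next need $\gamma$ near the surface $s=s_1$. On the cylinder $s_1/2\le s\le3s_1/2$, equations (22) and (29) show that $\gamma_s$ and $\gamma_\theta$ are bounded. By (23), $\gamma_{ss}+\gamma_{\theta\theta}=O(\epsilon^2)$, and the same holds for its derivatives. The nonzero Fourier modes of a harmonic function decay exponentially away from the ends of a cylinder. Thus near $s_1$ the function $\gamma$ differs from its $\theta$ average $\bar\gamma(s)$ by $O(\epsilon^2)$, together with its derivatives. Also $\bar\gamma''=O(\epsilon^2)$.

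To find $\bar\gamma'$, integrate (23) over the region $s<s_1$ of the half plane. There is no flux at the axis or at infinity. By (24) and (27),

$$\bar\gamma'(s_1)=\epsilon\int_{\eta_1}^{\eta_0}(\operatorname{sech}^2\eta-\tanh^2\eta)\,d\eta+O(\epsilon^2)=O(\epsilon^2), \tag{30}$$

since the integral vanishes by (18). This is a form of Bonazzola's virial identity.[17] It says that the magnetic hoop force balances gravity.

It remains to fill in the star. Its cross section is the unit disk in the coordinate $\chi=e^{s_1-\zeta}$, and $|d\xi|/|d\chi|$ is constant there up to exponentially small terms. On the boundary of the disk, the outward derivative of $U$ is $\epsilon\tanh\eta_1+O(\epsilon^2)$ and that of $A$ is $O(\epsilon)$. All other derivatives of $U$, $A$, $\gamma$ and $W$ in $s$ and $\theta$ are $O(\epsilon^2)$.

Extend each of these four functions into the disk as follows. Take the function $c_1+c_2|\chi|^2$ that has the correct mean boundary value and slope. Then add the remaining boundary value and slope, multiplied by a fixed cutoff. The resulting fields have Lipschitz first derivatives across the surface. With errors measured in $C^2$ of the disk, they satisfy

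$$U=\text{const}+U_1+O(\epsilon^2),\qquad U_1\equiv\tfrac12\epsilon\tanh\eta_1\,|\chi|^2,$$

while $\gamma$ and $W$ are constant up to $O(\epsilon^2)$, and $A$ is constant up to $O(\epsilon)$. After constant rescalings of $t$ and $\phi$, the metric (20) in the star is therefore

$$\Lambda^2\left[-(1+2U_1)\,dt^2+(1-2U_1)(|d\chi|^2+d\phi^2)+O(\epsilon^2)\right], \tag{31}$$

with $\Lambda$ constant. This is the Newtonian form. In an orthonormal frame its Einstein tensor has time component $\Lambda^{-2}[4\epsilon\tanh\eta_1+O(\epsilon^2)]$, and all other components are $O(\epsilon^2)\Lambda^{-2}$. Also $B^2=O(\epsilon^2)\Lambda^{-2}$.

Define the current by Maxwell's equations, and the material stress tensor by Einstein's equations. Both vanish outside the star, and the Bianchi identity expresses their equilibrium. Inside,

$$\rho=\frac{\epsilon\tanh\eta_1}{2\pi\Lambda^2}\,[1+O(\epsilon)],\qquad p_i=\frac{O(\epsilon^2)}{\Lambda^2}.$$

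Finally, (28) gives $U=\ln(\cosh\eta_1/\cosh\eta_0)+O(\epsilon)$ throughout the star. This proves (19). For small $\epsilon$, conditions (1) hold with any given $\Omega>0$, and so do the usual energy conditions.

## 5. PULSARS

Without a field, matter with $\Omega\ll1$ can produce only a redshift $z\le2\Omega$. With a field, (19) shows that such matter can have a redshift near 2.467 over its whole surface. This is four times Bondi's value, and it exceeds Buchdahl's. The rings are, however, extremely thin. Their small stresses need not be isotropic, no equation of state has been imposed, and their stability has not been examined. They show what the field equations and energy conditions allow, and are not offered as models of neutron stars.

For $\Omega\le3$, combining (12) with (17) gives

$$z\le2\Omega+13f . \tag{32}$$

For a star of 1.4 solar masses and radius 10 km, with B~$10^{13}$ G throughout, we get $f\sim10^{-11}$. The field then raises the limit by less than $10^{-9}$. A change of order unity requires B~$10^{18}$ G.

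These limits apply to the least redshifted part of the surface, and they do not cover rotation or toroidal fields. Within that scope, a magnetic field can carry the redshift of a star well past the classical values, but no field is strong enough to cut the star off from a distant observer.

## REFERENCES

1. H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).
2. H. Bondi, Proc. Roy. Soc. A **282**, 303 (1964).
3. H. Andréasson, J. Diff. Eq. **245**, 2243 (2008); gr-qc/0702137.
4. H. Andréasson, Commun. Math. Phys. **288**, 715 (2009).
5. D. Apsel, "Pulsars and Redshifts," gr-qc/0104025.
6. H. J. Mosquera Cuesta and J. M. Salim, astro-ph/0307513.
7. M. Bocquet, S. Bonazzola, E. Gourgoulhon and J. Novak, Astron. Astrophys. **301**, 757 (1995).
8. C. Y. Cardall, M. Prakash and J. M. Lattimer, Astrophys. J. **554**, 322 (2001).
9. K. Uryū, et al., arXiv:2510.27188.
10. A. Füzfa, arXiv:1504.00333.
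11. D. Lynden-Bell and J. Katz, arXiv:1205.1616.
12. G. L. Bunting and A. K. M. Masood-ul-Alam, Gen. Rel. Grav. **19**, 147 (1987).
13. The solution is due to Mukherji, Bonnor and L. Witten. See H. Stephani, et al., *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge, 2003), Ch. 22.
14. R. Beig, Phys. Lett. A **69**, 153 (1978).
15. R. Schoen and S.-T. Yau, Commun. Math. Phys. **65**, 45 (1979); E. Witten, Commun. Math. Phys. **80**, 381 (1981).
16. R. Bartnik, Commun. Pure Appl. Math. **39**, 661 (1986).
17. S. Bonazzola, Astrophys. J. **182**, 335 (1973).
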